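\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\gO}{\mathbf{O}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sO}{\widetilde{\mathcal{O}}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
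\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Toep}{Toep}

\title{Generalized inverses over a commutative ring\\
at the cost of Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a commutative ring with a membership test for finitely generated
ideals, let $A\in\A^{m\times n}$, and put $p=\min(m,n)$, $q=\max(m,n)$.
Diaz-Toca, Gonzalez-Vega, Lombardi and Quitt\'e gave the bound
$\cO(p^6q^2+pq^4)$ for the number of arithmetic operations needed to decide
whether $A$ has a generalized inverse and to compute one. We lower it to
$p^2q$ times logarithmic factors, the cost of Gaussian elimination over a
field. We make no further assumption on the ring and do not use fast matrix
multiplication. The algorithm makes $pq$ membership tests up to logarithmic
factors, and we prove that $pq$ tests are necessary. For constant rank, zero
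tests and a single membership test suffice. The main tool is a division-free
algorithm for the determinant of a twisted Toeplitz matrix of polynomials,
whose cost is nearly linear in the size of the matrix.
\end{abstract}

\section{Introduction}

Let $\A$ be a commutative ring, which need not be Noetherian, coherent or
reduced. We study the cost of computing a generalized inverse of a matrix over
$\A$, or equivalently of recognizing that a finitely presented module is
projective and splitting its presentation.

Costs are measured as in \cite{DGLQ}. An \emph{arithmetic operation} is an
addition, subtraction or multiplication in $\A$. A \emph{membership test}
decides whether $x\in\gen{x_1,\dots,x_N}$ and, if so, returns the coefficients
of a linear combination equal to $x$. A \emph{zero test} is the case of the
zero ideal. A ring with a membership test is \emph{strongly discrete}. It is
\emph{$\cO(n^s)$-strongly discrete} if a test with $n$ generators takes
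$\cO(n^s)$ elementary operations, which are counted separately from the
arithmetic ones. Neither computations on integer indices nor the sizes of ring
elements enter the count. We write $\sO(X)$ for $\cO(X\log^c(2X))$ with some
constant $c$.

We shall use membership tests mostly through the following lemma. The
corresponding statement in \cite[Lemme~1.1]{DGLQ} takes $\cO(N^4)$ arithmetic
operations.

\begin{lemma}\label{lemIdem}
Over a strongly discrete ring, one can decide whether
$J=\gen{x_1,\dots,x_N}$ is generated by an idempotent, and find this
idempotent, with $5N$ arithmetic operations and $N$ membership tests having at
most $N$ generators.
\end{lemma}

\begin{proof}
Put $J_i=\gen{x_{i+1},\dots,x_N}$ and $u_0=1$. For $i=1,\dots,N$, test whether
$u_{i-1}x_i\in\gen{x_i^2}+J_i$, and stop if the answer is negative. Otherwise
let $c_i$ be the coefficient of $x_i^2$ returned by the test, and put
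$u_i=u_{i-1}(u_{i-1}-c_ix_i)$. Since $(u_{i-1}-c_ix_i)J_{i-1}\subset J_i$,
induction gives $u_i\in1+J$ and $u_iJ\subset J_i$. If all the tests succeed,
then $u_NJ=0$, so $1-u_N$ is an idempotent generator of $J$. Conversely, if
$J=\gen e$ with $e^2=e$, every test succeeds, because
$u_{i-1}x_i=x_i\,u_{i-1}e\in x_iJ_{i-1}\subset\gen{x_i^2}+J_i$.
\end{proof}

Throughout, $A\in\A^{m\times n}$, $p=\min(m,n)\ge1$ and $q=\max(m,n)$. In the
terminology of \cite{DGLQ}, $A$ is \emph{locally simple} if $ABA=A$ for some
$B\in\A^{n\times m}$, and such a $B$ is a \emph{generalized inverse} if also
$BAB=B$. A matrix is locally simple exactly when its cokernel is projective.
General references are \cite{Bha} for generalized inverses and \cite{LQ} for
projective modules.

The main complexity theorem of \cite[Th\'eor\`eme~6.8]{DGLQ} decides local
simplicity and computes a generalized inverse with $\cO(p^6q^2+pq^4)$
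arithmetic operations and $\cO(p^4q+pq^{2s+1})$ other elementary operations.
We know of no later bound stated for this problem, but one follows from
progress on determinants. The central step of \cite{DGLQ} is the
characteristic polynomial of a $p\times p$ matrix whose entries are
polynomials of degree $\cO(q)$. Let $\omega>2$ be such that $p\times p$
matrices over $\A$ can be multiplied in $\cO(p^\omega)$ operations. Villard's
recent division-free algorithm \cite{Vil}, combined with fast polynomial
multiplication, performs that step in $\sO(p^{\omega+1}q)$ operations. Even
over a field, with divisions and pivoting, the general algorithm of
\cite{LNZ} takes $\sO(p^\omega q)$ operations for a determinant of this size
and degree.

Here are our results.

\medskip\noindent\textbf{Theorem \ref{thMain}.} \emph{Over a strongly discrete
ring, one can decide whether $A$ is locally simple, and compute a generalized
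inverse if it is, with $\sO(p^2q)$ arithmetic operations and $\sO(pq)$
membership tests, each having $\sO(pq)$ generators.}

\medskip
For square matrices the exponent of the arithmetic cost thus drops from $8$ to
$3$. Over an $\cO(n^s)$-strongly discrete ring the tests take
$\sO((pq)^{s+1})$ elementary operations. Up to logarithmic factors, this is
the term $pq^{2s+1}$ of \cite{DGLQ} divided by $(q/p)^s$.

\medskip\noindent\textbf{Theorem \ref{thConst}.} \emph{One can decide whether
$A$ is locally simple of constant rank, and compute a generalized inverse if
it is, with $\sO(p^2q)$ arithmetic operations, $\sO(pq)$ zero tests and one
test $1\in\gen{x_1,\dots,x_N}$, where $N=\sO(pq)$.}

\medskip
The difference between the two numbers of tests is unavoidable.

\medskip\noindent\textbf{Theorem \ref{thLower}.} \emph{An algorithm that
computes generalized inverses over all strongly discrete rings makes at least
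$mn$ membership tests in the worst case, even if zero tests are not counted.}

\medskip
The upper bounds rest on two results about straight-line programs, that is,
fixed sequences of arithmetic operations with no division and no test.

\medskip\noindent\textbf{Theorem \ref{thEq}} (special case). \emph{The ideal
of minors of order $k$ of the generic $m\times n$ matrix over $\ZZ$ is
generated, up to radical, by $\sO(pq)$ polynomials that are computed together
by a straight-line program of length $\sO(p^2q)$.}

\medskip\noindent\textbf{Theorem \ref{thDet}.} \emph{Let $\zeta$ be a unit,
$h\ge3$ a Fibonacci number, and $f_i(t)$, $|i|<h$, polynomials of degree $<D$.
The determinant of $\bigl(f_{i-j}(\zeta^jt)\bigr)_{0\le i,j<h}$ is computed by
a straight-line program of length $\sO(h^2D)$.}

\medskip
We use fast multiplication of polynomials, which takes $\sO(d)$ operations in
degree $d$ over any ring \cite{CK}. Fast multiplication of matrices appears
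only in Corollary~\ref{corRank}, which gives $\sO(p^{\omega-1}q+k^2q)$
operations for a locally simple matrix of rank at most $k$. This matches the
cost of fast elimination over a field when $k\le p^{(\omega-1)/2}$. We have
not been able to reach $\sO(p^{\omega-1}q)$ for all ranks.

The proof of Theorem~\ref{thDet} builds on Villard's method \cite{Vil}, and
that of Theorem~\ref{thEq} on the rank condenser of Forbes and Shpilka
\cite{FS}. Section~\ref{secSources} says what is taken from each.

\section{Cramer identities and gradients}

\subsection{Determinantal ideals and rank}\label{secRank}

Rows and columns are numbered from $0$. For sets $\alpha$ of rows and $\beta$
of columns of the same size, $\mu_{\alpha,\beta}(A)$ is the corresponding
minor; the empty minor is $1$. The minors of order $k$ generate the ideal
$\cD_k(A)$, and $\cD_{k+1}(A)\subset\cD_k(A)$. We say that $A$ has \emph{rank
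at most $k$} if $\cD_{k+1}(A)=0$, and \emph{constant rank $k$} if moreover
$\cD_k(A)=\gen1$.

The matrix $A$ is locally simple if and only if each $\cD_k(A)$ is generated
by an idempotent $e_k$ \cite[Th\'eor\`eme~4.3]{DGLQ}. The elements
$e_k-e_{k+1}$ are then orthogonal idempotents with sum $1$, and $A$ has
constant rank $k$ over the factor $(e_k-e_{k+1})\A$ of $\A$.

If $ABA=A$, then $BAB$ is a generalized inverse of $A$. Both products cost
$\cO(p^2q)$ operations, or $\cO(p^{\omega-1}q)$ with fast multiplication,
provided one first forms whichever of $AB$ and $BA$ has order $p$.

\subsection{The gradient of a combination of minors}

Let $X=(X_{ij})$ be the generic $m\times n$ matrix. For $\Phi\in\A[X]$, let
$\nabla\Phi$ be the $n\times m$ matrix whose $(j,i)$ entry is
$\partial\Phi/\partial X_{ij}$.

\begin{proposition}\label{propGrad}
Suppose that $A$ has rank at most $k$ and that $\Phi$ is an $\A$-linear
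combination of minors of $X$ of orders at least $k$. Then
$A\,\nabla\Phi(A)\,A=\Phi(A)\,A$.
\end{proposition}

\begin{proof}
By linearity we may take $\Phi=\mu_{\alpha,\beta}$, of order $k'\ge k$. This
case is \cite[Lemmes~2.3 and~3.6]{DGLQ}; we recall the argument. The matrix
$\nabla\Phi(A)$ has the block $\Adj(A_{\alpha,\beta})$ in rows $\beta$ and
columns $\alpha$, and zeros elsewhere. So the $(i,j)$ entry of
$\Phi(A)A-A\,\nabla\Phi(A)\,A$ is
\[
\mu_{\alpha,\beta}(A)\,A_{ij}-A_{i,\beta}\Adj(A_{\alpha,\beta})A_{\alpha,j}
=\det\begin{pmatrix}A_{\alpha,\beta}&A_{\alpha,j}\\
A_{i,\beta}&A_{ij}\end{pmatrix},
\]
which lies in $\cD_{k'+1}(A)=0$.
\end{proof}

Gradients are cheap, by the theorem of Baur and Strassen \cite{BS}: a
straight-line program of length $\lambda$ for a polynomial can be transformed
into one of length $\cO(\lambda)$ for all its first partial derivatives. For
programs without division this holds over any commutative ring. Our task is
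therefore to find a short program for a suitable $\Phi$ with $\Phi(A)=1$.

\section{Determinants of twisted Toeplitz matrices}

In this section $\gR$ is a commutative ring and $\zeta\in\gR$ is a unit, given
with its inverse. We denote by $\sigma$ the substitution $t\mapsto\zeta t$ in
polynomials and power series. The Fibonacci numbers are $\F_0=0$, $\F_1=1$,
$\F_{i+1}=\F_i+\F_{i-1}$, and we fix $h=\F_\nu\ge3$.

\begin{definition}
The \emph{twisted Toeplitz matrix} of a family $f=(f_i)_{|i|<h}$ of
polynomials in $t$ is $\Toep(f)=\bigl(\sigma^j(f_{i-j})\bigr)_{0\le i,j<h}$.
\end{definition}

We are given $f_i\in\gR[t]$ of degrees $<D$ and want $\det\Toep(f)$. We first
deform the matrix so that it can be inverted over power series in $t$. We then
compute smaller and smaller parts of the inverse to higher and higher
precision, and finally recover the determinant as a denominator.

\subsection{A deformation}

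Put $\delta=2D$ and $\eta=\F_{\nu-1}$, and let $z,y$ be new indeterminates.
Define $c_i\in\gR[z,t]$ by
\[
c=\sum_{|i|<h}c_iy^i
=1-t^\delta(y^\eta+y^{\eta-h})+zt^D\sum_{|i|<h}f_iy^i .
\]
Then
\begin{equation}\label{eqT}
T:=\Toep(c)=\I_h+zt^D\Toep(f)\operatorname{diag}(\zeta^{jD})_{0\le j<h}
-t^\delta C,
\end{equation}
where $C_{ij}=\zeta^{j\delta}$ if $i\equiv j+\eta\pmod h$ and $C_{ij}=0$
otherwise. As a polynomial in $t$, the matrix $T$ has degree $\delta$, its
leading coefficient $-C$ is invertible, and $T\equiv\I_h\pmod{t^D}$. Its
determinant $\Delta$ has degree at most $h$ in $z$ and at most $h\delta$ in
$t$, and $\Delta\equiv1\pmod t$. Writing $[z^h]$ for the coefficient of $z^h$,
we have
\begin{equation}\label{eqTop}
[z^h]\Delta=t^{hD}\zeta^{Dh(h-1)/2}\det\Toep(f).
\end{equation}
So it suffices to compute $\Delta$.

\subsection{Two solutions that determine all the others}

Let $\gS$ be either $\gR[z]$ or $\gR[z]/\gen{z^M}$. We use skew Laurent
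polynomials $\sum w_jy^j$, with coefficients $w_j\in\gS[[t]]$ written on the
left and with the rule $ya=\sigma(a)y$. Let $\cP$ be the subring of those
having no negative power of $y$. For such a Laurent polynomial $\xi$, or a
pair of them, $\xi_+$ and $\xi_-$ are the parts with exponents $\ge0$ and
$<0$. An element $w\in\cP$ of degree $<h$ is identified with the column of its
$h$ coefficients. The coefficients of $y^0,\dots,y^{h-1}$ in $wc$ then form
the column $Tw$.

Consider the left $\cP$-module of pairs
\[
\cW=\{(wc+w'y^h,\;wy^{-h}) : w,w'\in\cP\}.
\]
For $v=(v',v'')\in\cP^2$, let $b(v)$ be the column of the coefficients of
$y^0,\dots,y^{h-1}$ in $v'-v''y^hc$.

\begin{lemma}\label{lemLambda}
For each $v\in\cP^2$ there is exactly one $\Lambda(v)\in\cW$ with
$\Lambda(v)_+=v$. It is
\begin{equation}\label{eqLambda}
\Lambda(v)=v+\bigl((wc)_-,\;w^\flat y^{-h}\bigr),\qquad
\text{where } w^\flat=T^{-1}b(v),\quad w=w^\flat+v''y^h .
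\end{equation}
The map $\Lambda$ is left $\gS[[t]]$-linear.
\end{lemma}

\begin{proof}
The condition $(wy^{-h})_+=v''$ says that $w=w^\flat+v''y^h$ with
$\deg_yw^\flat<h$. In the condition $(wc+w'y^h)_+=v'$, the coefficients of
$y^0,\dots,y^{h-1}$ give $Tw^\flat=b(v)$. This has a unique solution, as
$T\equiv\I_h\pmod t$. The higher coefficients determine $w'$. Linearity
follows from uniqueness.
\end{proof}

In particular, the last coordinates of $T^{-1}b(v)$ can be read from
$\Lambda(v)$:
\begin{equation}\label{eqRead}
\bigl(T^{-1}b(v)\bigr)_{h-i}\text{ is the second component of }
[y^{-i}]\Lambda(v)\qquad(1\le i\le h).
\end{equation}

Let $\Gamma$ be the $2\times2$ matrix with rows $\Lambda(1,0)$ and
$\Lambda(0,1)$, and write
\[
\Gamma=\I_2+\sum_{i\ge1}\Gamma_i\,y^{-i},\qquad
\Gamma_i\in\gS[[t]]^{2\times2}.
\]
By \eqref{eqLambda}, $\Gamma_i=0$ for $i>h$, and the matrix $\Gamma$ over
$\gR[z]/\gen{z^M}$ is the reduction of the one over $\gR[z]$.

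\begin{lemma}\label{lemDeg}
The coefficient of $t^l$ in $\Gamma_i$ has degree at most $l/D$ in $z$.
\end{lemma}

\begin{proof}
The series with this property form a subring of $\gR[z][[t]]$ that is stable
under $\sigma$ and $t$-adically closed. It contains the $c_i$, hence the
entries of $T^{-1}=\sum_l(\I_h-T)^l$. Now apply \eqref{eqLambda}.
\end{proof}

The next lemma is where the Toeplitz structure is used. It plays the part of
the Gohberg--Semencul formula \cite{GS}.

\begin{lemma}\label{lemApply}
Suppose that $\Gamma_1,\dots,\Gamma_{3r}$ are known modulo $\gen{t^P,z^M}$,
and let $v\in\cP^2$ have degree $<r$ in $y$. Then the coefficients
$[y^{-i}]\Lambda(v)$, $1\le i\le2r$, can be computed modulo $\gen{t^P,z^M}$
with $\sO(r^2PM)$ operations in $\gR$.
\end{lemma}

\begin{proof}
Write $v=\sum_{j<r}v_jy^j$ and define row vectors $a_{r-1},\dots,a_0$
successively by
\[
a_j=v_j-\sum_{j<l<r}a_l\,\sigma^l(\Gamma_{l-j}).
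\]
For $a=\sum a_jy^j$ this says that $(a\Gamma)_+=v$. Since $\cW$ is a left
$\cP$-module, $a\Gamma\in\cW$, and so $a\Gamma=\Lambda(v)$. Therefore
\[
[y^{-i}]\Lambda(v)=\sum_{0\le j<r}a_j\,\sigma^j(\Gamma_{i+j}).
\]
These formulas use $\cO(r^2)$ sums, products and substitutions $\sigma^j$ in
$\gR[z,t]/\gen{t^P,z^M}$. Each costs $\sO(PM)$, by Kronecker substitution and
\cite{CK} in the case of products.
\end{proof}

\subsection{Covering pairs}

\begin{definition}
A pair $(r,d)$ of positive integers with $r\le h$ is \emph{covering} if the
integers $j-\eta l$, for $0\le j<r$ and $0\le l<d$, represent all the classes
modulo $h$.
\end{definition}

The same then holds when $j$ and $l$ range over any $r$ and any $d$
consecutive integers. The next lemma is the reason for taking $h$ to be a
Fibonacci number.

\begin{lemma}\label{lemCover}
The pair $(1,h)$ is covering. For $3\le i\le\nu$, the pair
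$(r_i,d_i)=(\F_{\nu+3-i},\F_i)$ is covering and $r_id_i\le3h$. For
$3\le i<\nu$ we have $3r_{i+1}\le2r_i$ and $3d_{i+1}\le5d_i$.
\end{lemma}

\begin{proof}
The first assertion says that $\F_{\nu-1}$ is prime to $\F_\nu$.

The vectors $\lambda_i=((-1)^{i+1}\F_{\nu-i},\,\F_i)$ satisfy
$\lambda_{i+1}=\lambda_i+\lambda_{i-1}$, with $\lambda_0=(-h,0)$ and
$\lambda_1=(\eta,1)$. So they lie in the kernel of the surjection
$\ZZ^2\to\ZZ/h\ZZ$, $(j,l)\mapsto j-\eta l$. For $3\le i\le\nu$, the vectors
$\lambda_{i-2}$ and $\lambda_{i-1}$ are independent, since their first
coordinates have opposite signs and their second coordinates are positive. The
parallelogram they span has width $r_i$ and height $d_i$, so a translate of it
fits in $[-\frac12,r_i-\frac12]\times[-\frac12,d_i-\frac12]$. Every integer
point is congruent modulo $\ZZ\lambda_{i-2}+\ZZ\lambda_{i-1}$ to an integer
point of this translate. Hence $(r_i,d_i)$ is covering.

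The inequalities follow from $\F_a\F_b\le\F_{a+b-1}$, from
$\F_{\nu+2}\le3\F_\nu$, and from $3/2\le\F_{j+1}/\F_j\le5/3$ for $j\ge3$.
\end{proof}

\subsection{Computing a relation}

\begin{proposition}\label{propRel}
Let $(r,d)$ be covering, and put $\ell=d\delta$. Let $K,M\ge1$ and
$\gS=\gR[z]/\gen{z^M}$, and let $\eps$ be $(1,0)$ or $(0,1)$. Suppose that
$\Gamma_1,\dots,\Gamma_{3r}$ are known modulo $\gen{t^{K+2\ell},z^M}$. With
$\sO(r^2(K+\ell)M)$ operations in $\gR$, and no test, one can compute
$u\in\cP$, of degree $<r$ in $y$ and $<\ell$ in $t$, such that
\begin{equation}\label{eqRel}
\Lambda(\eps)+t^K\Lambda(u,0)\ \text{ is a polynomial in $t$ of degree }
<K+\ell .
\end{equation}
If $(r,d)=(1,h)$, $K=1$ and $\eps=(1,0)$, the computed $u$ satisfies
$1+tu=\Delta$ in $\gS[t]$.
\end{proposition}

\begin{proof}
\emph{A linear system.} Give the pair $(j,i)\in\ZZ^2$ the \emph{colour}
\[
\bigl(j-\eta\lfloor i/\delta\rfloor\bmod h,\ \ i\bmod\delta\bigr).
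\]
There are $h\delta$ colours. Since $(r,d)$ is covering, they all occur in any
product of $r$ consecutive integers by $\ell$ consecutive integers. Choose
sets
\[
\Omega\subset[0,r)\times[K,K+\ell),\qquad
\Omega'\subset[h-r,h)\times[K+\ell,K+2\ell),
\]
each containing every colour exactly once.

Let $E$ be the $\gS$-module of columns in $\gS[t]^h$ of degree $<K+\ell$. Let
$E'\subset E$ consist of the columns $Tw$ with $\deg_tw<K+\ell-\delta$. Note
that $K+\ell>\delta$, so $b(\eps)\in E$. The leading coefficient of $T$ is
invertible, so Euclidean division by $T$ shows that $E/E'$ is free of rank
$h\delta$. With $(\mathbf e_j)$ the standard basis, define
\[
\iota:\gS^\Omega\to E,\quad x\mapsto\sum_{(j,i)\in\Omega}x_{j,i}\,t^i\mathbf e_j,
\qquad\quad
\psi:E\to\gS^{\Omega'},\quad
b\mapsto\bigl([t^i](T^{-1}b)_j\bigr)_{(j,i)\in\Omega'},
\]
and put $H=\psi\iota$. The map $\psi$ vanishes on $E'$.

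\emph{The matrix $H$ is invertible.} Modulo $z$ we have
$T^{-1}=\sum_lt^{\delta l}C^l$. Let $(j,i)\in\Omega$ and $(j',i')\in\Omega'$,
so that $i'>i$. Modulo $z$, the corresponding entry of $H$ is an explicit
power of $\zeta$ if $i'-i=\delta l$ and $j'\equiv j+\eta l\pmod h$ for some
$l$, and it is $0$ otherwise. This condition says that the two pairs have the
same colour. So $H\bmod z$ has one power of $\zeta$ in each row and each
column, and zeros elsewhere. As $z$ is nilpotent, $H$ is invertible.

Now $H$ factors as $\gS^\Omega\to E/E'\to\gS^{\Omega'}$, and the three modules
are free of rank $h\delta$. Taking determinants shows that both factors are
invertible. In particular $\ker\psi=E'$.

\emph{The relation.} Let $x$ be the solution of
\begin{equation}\label{eqSys}
Hx=-\psi(b(\eps)),
\end{equation}
and define $u$ by $t^Ku=\iota x$. For $v=\eps+t^K(u,0)$, the column
$b(v)=b(\eps)+\iota x$ lies in $\ker\psi=E'$. So in \eqref{eqLambda} both
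$w^\flat$ and $w$ have degree $<K+\ell-\delta$ in $t$. Since $c$ has degree
$\delta$ in $t$, the degree of $\Lambda(v)$ is $<K+\ell$. This is
\eqref{eqRel}.

In the special case, $\Omega=\{0\}\times[1,h\delta]$, so
$\Delta\mathbf e_0=b(\eps)+\iota x'$ for some $x'$. Also
$\Delta\mathbf e_0=T\Adj(T)\mathbf e_0\in E'$. Hence $x'$ solves
\eqref{eqSys}, and $x'=x$.

\emph{The cost.} By \eqref{eqRead} and Lemma~\ref{lemApply}, for $M'\le M$ we
can apply $H$ to a vector modulo $z^{M'}$ with $\sO(r^2(K+\ell)M')$
operations. The right side of \eqref{eqSys} is read from $\Gamma$.

A system $Hx=g$ is solved modulo $z^{M'}$ by halving $M'$. If $M'=1$, we
permute the coordinates and multiply them by powers of $\zeta^{-1}$, obtained
by repeated squaring. This costs $\sO(h\delta)$, and $h\delta\le r\ell$. If
$M'>1$, put $M''=\lceil M'/2\rceil$. Solve $Hx_0\equiv g$ modulo $z^{M''}$,
compute $g-Hx_0\equiv z^{M''}g_1$ modulo $z^{M'}$, solve $Hx_1\equiv g_1$
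modulo $z^{M'-M''}$, and return $x_0+z^{M''}x_1$. The recursion has
$\cO(\log 2M)$ levels, each of total cost $\sO(r^2(K+\ell)M)$.
\end{proof}

\subsection{Computing the determinant}

\begin{theorem}\label{thDet}
Let $h\ge3$ be a Fibonacci number and $D\ge1$. There is a straight-line
program of length $\sO(h^2D)$, valid over every commutative ring, that
computes the coefficients of $\det\Toep(f)$ from $\zeta$, $\zeta^{-1}$ and the
coefficients of polynomials $f_i$, $|i|<h$, of degree $<D$.
\end{theorem}

\begin{proof}
For $i=3,\dots,\nu$ we compute the \emph{data of level $i$}: the matrices
\[
\Gamma_1,\dots,\Gamma_{3r_i}\quad\text{modulo }t^{6d_i\delta},
\]
with their exact coefficients in $\gR[z]$.

\emph{Level $3$.} Here $r_3=h$ and $6d_3\delta=24D$. We use \eqref{eqLambda}
and $T^{-1}b\equiv\sum_{l<24}(\I_h-T)^lb$ modulo $t^{24D}$. By
Lemma~\ref{lemDeg} we may work modulo $z^{24}$. This takes $\cO(h^2)$
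operations on polynomials with $\cO(D)$ coefficients.

\emph{From level $i$ to level $i+1$.} Put $r=r_i$, $d=d_i$ and $\ell=d\delta$.
Apply Proposition~\ref{propRel} with $K=4\ell$ and $M=20d$, for both values of
$\eps$. By \eqref{eqRel},
\[
[t^l]\Lambda(\eps)\equiv-[t^{l-4\ell}]\Lambda(u,0)\pmod{z^M}
\qquad(6\ell\le l<10\ell).
\]
The right side involves only $\Lambda(u,0)$ modulo $t^{6\ell}$, whose
coefficients of $y^{-1},\dots,y^{-2r}$ are given by Lemma~\ref{lemApply}. We
thus obtain $\Gamma_1,\dots,\Gamma_{2r}$ modulo $\gen{t^{10\ell},z^M}$. Since
$10\ell=MD$, Lemma~\ref{lemDeg} shows that the reduction modulo $z^M$ has lost
nothing. By Lemma~\ref{lemCover}, $3r_{i+1}\le2r$ and
$6d_{i+1}\delta\le10\ell$, so we have the data of level $i+1$. The cost is
$\sO(r^2\ell M)=\sO(r^2d^2D)=\sO(h^2D)$.

\emph{Conclusion.} Level $\nu$ provides $\Gamma_1,\dots,\Gamma_6$ modulo
$t^{6h\delta}$. The special case of Proposition~\ref{propRel}, with $M=h+1$,
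then gives $\Delta$ in $\sO(h^2D)$ operations, and \eqref{eqTop} gives
$\det\Toep(f)$. There are $\cO(\log h)$ levels, and the sequence of operations
depends only on $h$ and $D$.
\end{proof}

\section{Few equations for the determinantal ideals}

Fix a Fibonacci number $h$ with $3\le h\le4p$, and put $L=q+h$.

\subsection{One determinant that tests the rank}

Given an $m\times n$ matrix $A$ and a vector $\eps=(\eps_0,\dots,\eps_{h-1})$,
let $\widehat A$ be the $L\times L$ matrix with $A$ in its upper left corner,
$\eps_i$ in position $(q+i,q+i)$, and zeros elsewhere. Let $V$ be the
$h\times L$ matrix with entries $V_{ia}=(\zeta^it)^a$. We put
\[
g(A,\eps)=\det\bigl(V\widehat A\,V^{\mathrm t}\bigr).
\]
The $(i,j)$ entry of $V\widehat AV^{\mathrm t}$ is
$\sum_{a,b}\widehat A_{ab}\,\zeta^{ia+jb}t^{a+b}$. Therefore
\begin{equation}\label{eqSymbol}
V\widehat A\,V^{\mathrm t}=\Toep(f),\qquad
f_i=\sum_{a,b}\widehat A_{ab}\,\zeta^{ia}\,t^{a+b},\qquad\deg f_i<2L .
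\end{equation}
On the other hand, write $\|\alpha\|$ for the sum of the elements of a set
$\alpha$. The Cauchy--Binet and Vandermonde formulas give
\begin{equation}\label{eqCB}
g(A,\eps)=\sum_{\alpha,\beta}v_\alpha v_\beta\,
\mu_{\alpha,\beta}(\widehat A)\,t^{\|\alpha\|+\|\beta\|},\qquad
v_\alpha=\prod_{a,b\in\alpha,\ a<b}(\zeta^b-\zeta^a),
\end{equation}
where $\alpha$ and $\beta$ range over the subsets of $[0,L)$ with $h$
elements.

For $0\le k\le h$, let $\eps^{(k)}$ consist of $h-k$ ones followed by $k$
zeros. When $\eps=\eps^{(k)}$, the minor $\mu_{\alpha,\beta}(\widehat A)$
vanishes unless
\begin{equation}\label{eqShape}
\alpha=\alpha'\cup\gamma,\quad\beta=\beta'\cup\gamma,\qquad
\alpha'\subset[0,m),\quad\beta'\subset[0,n),\quad\gamma\subset[q,q+h-k).
\end{equation}
In that case it equals $\mu_{\alpha',\beta'}(A)$, a minor of order
$h-\#\gamma\ge k$.

\begin{lemma}\label{lemField}
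Let $A$ be a matrix of rank $\rho\le h$ over a field, and let $\zeta$ be a
nonzero element of that field of multiplicative order at least $L$ (possibly
infinite). Then $g(A,\eps^{(k)})\ne0$ if and only if $\rho\ge k$.
\end{lemma}

\begin{proof}
If $\rho<k$, every term of \eqref{eqCB} is zero. Suppose that $\rho\ge k$. All
the $v_\alpha$ are nonzero, and a nonzero minor of $A$ of order $\rho$ gives a
nonzero term. We show that there is only one nonzero term of least degree in
$t$. Take such a term, written as in \eqref{eqShape}.

Suppose that $\#\alpha'<\rho$. Then $\gamma$ is not empty. The Schur
complement of $A_{\alpha',\beta'}$ in $A$ is nonzero, so adding a suitable row
and column to $\alpha'$ and $\beta'$ gives another nonzero minor. Do this, and
remove one element from $\gamma$. The degree goes up by at most $m+n-2$ and
down by at least $2q$, contrary to minimality.

So $\#\alpha'=\rho$, and then minimality forces $\gamma=[q,q+h-\rho)$. Factor
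$A$ as the product of an $m\times\rho$ and a $\rho\times n$ matrix. This shows
that $\mu_{\alpha',\beta'}(A)\ne0$ exactly when the rows $\alpha'$ are a basis
of the row space and the columns $\beta'$ are a basis of the column space. Let
$a_i$ be the first index such that the rows $0,\dots,a_i$ have rank $i$. The
rows $a_1,\dots,a_\rho$ form a basis, and in any basis made of rows the $i$th
index is at least $a_i$. So this basis is the only one that minimizes
$\|\alpha'\|$. The same argument applies to $\beta'$.
\end{proof}

\subsection{An element of large order in every characteristic}

An arbitrary ring need not contain a suitable $\zeta$. We adjoin one at a
polylogarithmic cost.

\begin{lemma}\label{lemOrder}
For each $L\ge2$ there are a commutative ring $\gO$, free of finite rank over
$\ZZ$, and a unit $\zeta\in\gO$ with the following properties.
\begin{enumerate}
\item For every algebraically closed field $\gK$, some homomorphism
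$\gO\to\gK$ sends $\zeta$ to an element of order at least $L$.
\item The rank of $\gO$ is bounded by a polynomial in $\log L$. In a suitable
basis, so are the bit lengths of the structure constants and of the
coordinates of $1$, $\zeta$ and $\zeta^{-1}$.
\end{enumerate}
These data can be found deterministically in time polynomial in $L$.
\end{lemma}

\begin{proof}
Put $e=\lceil2\log_2L\rceil$ and $\Theta(U)=(U-2)\prod_r(U^r-1)$, where $r$
ranges over the first $e^3$ primes. Let $\mathcal C$ be the set of the $2^e$
polynomials $c(U)$ of degree $<e$ with coefficients in $\{0,1\}$.

In any algebraically closed field $\gK$, the polynomial $\Theta$ has a root
$\theta$ at which the elements of $\mathcal C$ take distinct values. If the
characteristic $\ell$ is $0$ or at least $2^e$, take $\theta=2$. Otherwise the
integer $\ell\prod_{0<j<e}(\ell^j-1)$ is less than $2^{e^3}$, so one of our
primes $r$ does not divide it. A primitive $r$th root of unity then has degree
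at least $e$ over the prime field, and we take it for $\theta$.

For $c\in\mathcal C$ let
\[
\gO_c=\ZZ[U,Z]\big/\gen{\Theta(U),\,Z^2-c(U)Z+1}.
\]
This ring is free of rank $\varrho=2\deg\Theta$. With its monomial basis and
the unit $Z$ it has property~2. Call $c$ \emph{good} for $\gK$ if some
homomorphism $\gO_c\to\gK$ sends $Z$ to an element of order at least $L$. If
$c$ is not good, then $c(\theta)=x+x^{-1}$ for some $x$ of order $<L$. There
are fewer than $L^2/2\le2^e/2$ such $x$. Hence, for each $\gK$, at least half
of the $c$ are good.

Let $d_c\ge0$ be the gcd of the coordinates of
$\prod_{0<i<L}(Z^i-1)^\varrho$ in $\gO_c$. Then $c$ is good for $\gK$ exactly
when $\prod_{0<i<L}(Z^i-1)$ is not nilpotent in $\gO_c\otimes\gK$, that is,
when $d_c\ne0$ in $\gK$. The $d_c$ have bit length polynomial in $L$ and can
be computed in polynomial time.

Select first some $c$ with $d_c\ne0$, and put $Q=d_c$. While $Q>1$, proceed as
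follows. For each $c$ let $Q_c=\gcd(Q,d_c^{\lceil\log_2Q\rceil})$, the part of
$Q$ made of primes dividing $d_c$. Each prime divides at most half of the
$d_c$, so $\prod_cQ_c\le Q^{\#\mathcal C/2}$. Select a $c$ with
$Q_c\le\sqrt Q$ and replace $Q$ by $Q_c$. After $\cO(\log L)$ selections we
reach $Q=1$, and the selected $d_c$ have gcd $1$. Let $\gO$ be the product of
the selected rings $\gO_c$, and let $\zeta=(Z,\dots,Z)$.
\end{proof}

The ring $\gO$ depends only on $L$, so finding it is part of writing down the
program and involves no operation in $\A$. An arithmetic operation in
$\A\otimes\gO$ costs a number of operations in $\A$ polynomial in $\log L$,
the integer constants being built from $1$ by doubling and adding.

\subsection{The equations over an arbitrary ring}

\begin{theorem}\label{thEq}
Let $h$ be a Fibonacci number with $3\le h\le4p$. There are $N=\sO(hq)$
polynomials $G_l(X,\eps)$ with integer coefficients, computed together by a
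straight-line program of length $\sO(pq+h^2q)$, that have the following
properties for $0\le k\le h$.
\begin{enumerate}
\item Each $G_l(X,\eps^{(k)})$ is a $\ZZ$-linear combination of minors of $X$
of orders at least $k$.
\item Let $A$ have rank at most $h$ over a commutative ring $\A$, as is always
the case if $h\ge p$. Let $\cJ_k(A)$ be the ideal generated by the
$G_l(A,\eps^{(k)})$. Then
\[
\cJ_k(A)\subset\cD_k(A)\subset\sqrt{\cJ_k(A)} .
\]
\item If moreover $A$ is locally simple, then $\cJ_k(A)=\cD_k(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\gO$ and $\zeta$ from Lemma~\ref{lemOrder}. The polynomial
$g(X,\eps)\in\gO[X,\eps][t]$ has degree $<2hL$ in $t$. Let the $G_l$ be the
coordinates of its coefficients in the basis of $\gO$.

Property 1 follows from \eqref{eqCB} and \eqref{eqShape}, and it gives the
first inclusion in 2. For the second, let $\fp$ be a prime ideal containing
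$\cJ_k(A)$, and let $\gK$ be an algebraic closure of the fraction field of
$\A/\fp$. Under any homomorphism $\gO\to\gK$, the polynomial
$g(A,\eps^{(k)})$ becomes zero in $\gK[t]$. By Lemmas~\ref{lemOrder}
and~\ref{lemField}, $A$ has rank $<k$ over $\gK$, so $\cD_k(A)\subset\fp$.
Property 3 follows, since an idempotent in the radical of an ideal lies in the
ideal.

It remains to bound the length, and we may count operations in
$\gO[X,\eps]$. We first compute the $f_i$ of \eqref{eqSymbol}. The coefficient
of $t^l$ in $f_i$ is $\sum_a\widehat X_{a,l-a}\zeta^{ia}$, where $a$ may be
restricted to an interval of at most $p$ integers depending only on $l$. The
identity $ia=\binom{i+a}2-\binom i2-\binom a2$ reduces these sums, for all
$|i|<h$ at once, to scalings by powers of $\zeta^{\pm1}$ and one product of
polynomials of degree $\cO(p+h)$; this is Bluestein's method \cite{Blu}.
Summing over $l<2L$, the $f_i$ cost $\sO(pq)$. Theorem~\ref{thDet}, with
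$D=2L$, then gives $g$ in $\sO(h^2q)$ operations.
\end{proof}

Bruns and Schw\"anzl \cite{BrS} proved that, over a field, $mn-k^2+1$
polynomials are needed to generate $\cD_k(X)$ up to radical. So for $h\ge p$
and $1\le k\le p/2$, the number of equations above is optimal up to
logarithmic factors.

\section{Computing a generalized inverse when there is one}

\subsection{The case of constant rank}

If $1=0$ in $\A$ we return $B=0$. Otherwise let $h$ be the least Fibonacci
number greater than $2p$, so that $3\le h\le4p$. By Theorem~\ref{thEq},
$\cJ_0(A)=\gen1$ and $\cJ_{p+1}(A)=0$. The algorithm has four steps.

\begin{enumerate}
\item By bisection, using zero tests on the generators, find $k\le p$ with
$\cJ_k(A)\ne0$ and $\cJ_{k+1}(A)=0$.
\item Test whether $1\in\cJ_k(A)$, and reject if not. Otherwise the test
returns $\lambda_l\in\A$ with $\sum_l\lambda_lG_l(A,\eps^{(k)})=1$.
\item Put $\Phi=\sum_l\lambda_lG_l(X,\eps^{(k)})$ and compute
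$B=\nabla\Phi(A)$ by the Baur--Strassen method.
\item Test whether $ABA=A$. Reject if not, and otherwise return $BAB$.
\end{enumerate}

Suppose that $A$ has constant rank $\rho$. By Theorem~\ref{thEq}, Step 1 finds
$k=\rho$ and Step 2 succeeds. By Proposition~\ref{propGrad}, Step 4 succeeds.
Conversely, if the algorithm does not reject, then $A$ is locally simple. So
$\cD_k(A)=\cJ_k(A)=\gen1$ and $\cD_{k+1}(A)=\cJ_{k+1}(A)=0$.

Step 1 runs the program of Theorem~\ref{thEq} $\cO(\log2p)$ times and makes
$\sO(pq)$ zero tests. Step 2 is one membership test. Step 3 costs $\sO(p^2q)$
arithmetic operations. Step 4 costs $\cO(p^2q)$ arithmetic operations and $pq$
zero tests. We have proved the following.

\begin{theorem}\label{thConst}
Let $\A$ be a commutative ring with a zero test and a test for
$1\in\gen{x_1,\dots,x_N}$ that returns coefficients. One can decide whether
$A\in\A^{m\times n}$ is locally simple of constant rank, and compute a
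generalized inverse if it is, with $\sO(p^2q)$ arithmetic operations,
$\sO(pq)$ zero tests and one test of the second kind, for which $N=\sO(pq)$.
\end{theorem}

\subsection{The general case}

The rank may now take different values on up to $p+1$ factors of the ring, and
treating these one at a time would multiply the cost by $p$. We run the
bisection on all of them at once. This is possible because the threshold $k$
enters the program of Theorem~\ref{thEq} only through the input $\eps$.

Call \emph{threshold} a family $\kappa=(r_0,\dots,r_h)$ of orthogonal
idempotents with sum $1$. We regard it as an integer whose value is $j$ on the
factor $r_j\A$. Put
\[
\eps(\kappa)=\sum_jr_j\eps^{(j)},\qquad\text{that is,}\quad
\eps(\kappa)_i=\sum_{j<h-i}r_j,
\]
and let $\cJ_\kappa$ be the ideal generated by the $G_l(A,\eps(\kappa))$. Then
$r_j\cJ_\kappa=r_j\cJ_j(A)$. Suppose that $A$ is locally simple of rank at
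most $h$, with $\cD_j(A)=\gen{e_j}$. By Theorem~\ref{thEq},
\begin{equation}\label{eqKappa}
\cJ_\kappa=\Bigl\langle\sum_jr_je_j\Bigr\rangle .
\end{equation}
The idempotent on the right defines the factor of $\A$ on which the rank of
$A$ is at least $\kappa$.

\begin{proposition}\label{propParam}
Let $\A$ be strongly discrete and $1\le k\le p$. There is an algorithm that
uses $\sO(pq+k^2q)$ arithmetic operations and $\sO(kq)$ membership tests with
$\sO(kq)$ generators, and either rejects $A$ or returns a matrix $B$. If $A$
is locally simple of rank at most $k$, it returns $B$ with $ABA=A$.
\end{proposition}

\begin{proof}
Define $b$ by $2^{b-1}\le k<2^b$, and let $h$ be the least Fibonacci number
greater than $2^b$, so that $3\le h\le4k$. Start from the threshold $\kappa$
with constant value $0$.
\begin{enumerate}
\item For $i=b-1,\dots,0$, compute the generators of $\cJ_{\kappa+2^i}$ and
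apply Lemma~\ref{lemIdem} to them. Reject if the ideal has no idempotent
generator. If it has one, say $e$, add $2^i$ to $\kappa$ on $e\A$ and leave
$\kappa$ unchanged on $(1-e)\A$. Explicitly, $r_j$ is replaced by
$(1-e)r_j+er_{j-2^i}$, where $r_j=0$ for $j<0$.
\item Test whether $1\in\cJ_\kappa$, and reject if not. Otherwise obtain
$\lambda_l$ with $\sum_l\lambda_lG_l(A,\eps(\kappa))=1$.
\item Return $B=\nabla\Phi(A)$, where
$\Phi=\sum_l\lambda_lG_l(X,\eps(\kappa))$.
\end{enumerate}
All the thresholds used have values $<2^b\le h$. The program of
Theorem~\ref{thEq} is run $b+1$ times and differentiated once, and
Lemma~\ref{lemIdem} is used $b$ times. This gives the stated cost.

Let $A$ be locally simple of rank at most $k$. By \eqref{eqKappa}, Step 1
never rejects. By descending induction on $i$, after round $i$ we have
$\kappa\le\operatorname{rank}A<\kappa+2^i$ on each nonzero factor of $\A$
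where both are constant. So at the end $A$ has constant rank $j$ on each
$r_j\A$, and Step 2 succeeds by \eqref{eqKappa}. Over $r_j\A$, the polynomial
$\Phi$ is a linear combination of minors of orders at least $j$, and
$\Phi(A)=1$. Proposition~\ref{propGrad} gives $r_jABA=r_jA$. Summing over $j$
gives $ABA=A$.
\end{proof}

\begin{theorem}\label{thMain}
Let $\A$ be a strongly discrete commutative ring, $A\in\A^{m\times n}$,
$p=\min(m,n)$ and $q=\max(m,n)$. A deterministic algorithm decides whether $A$
is locally simple, and computes a generalized inverse if it is, with
$\sO(p^2q)$ arithmetic operations and $\sO(pq)$ membership tests, each having
$\sO(pq)$ generators. The implied constants do not depend on $\A$. If $\A$ is
$\cO(n^s)$-strongly discrete, the tests take $\sO((pq)^{s+1})$ elementary
operations.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{propParam} with $k=p$. If it returns $B$ and $pq$ zero
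tests confirm that $ABA=A$, output $BAB$. Otherwise $A$ is not locally simple.
\end{proof}

In particular, the same bounds suffice to decide whether the module presented
by $A$ is projective. If it is, it is isomorphic to the image of $\I_m-AB$.
The matrices $AB$ and $\I_n-BA$ are projections onto the image and the kernel
of $A$. Multiplying out the one of order $p$ costs $\cO(p^2q)$, and the one of
order $q$ costs $\cO(pq^2)$.

\begin{corollary}\label{corRank}
Let $\A$ be strongly discrete, and let $A$ be locally simple of rank at most
$k$, where $1\le k\le p$ is not known in advance. A generalized inverse can be
computed with $\sO(p^{\omega-1}q+k^2q)$ arithmetic operations, $\sO(pq)$ zero
tests, and $\sO(kq)$ membership tests with $\sO(kq)$ generators.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{propParam} with the parameters $\min(2^i,p)$ for
$i=0,1,\dots$, until it returns a matrix $B$ with $ABA=A$. This happens for a
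parameter at most $2k$. Compute $ABA$ and $BAB$ by fast multiplication.
\end{proof}

\subsection{The number of tests}

Consider deterministic algorithms that reach the ring only through $0$, $1$,
the entries of $A$, arithmetic operations and membership tests, and that are
correct whichever valid coefficients the tests return. Our algorithms and
those of \cite{DGLQ} are of this kind.

\begin{theorem}\label{thLower}
Suppose that such an algorithm, over every strongly discrete ring and for
every locally simple $m\times n$ matrix $A$, returns $B$ with $ABA=A$. Then on
some matrix over a finite product of fields, and for some valid answers, it
makes at least $mn$ tests $x\in\gen{x_1,\dots,x_N}$ in which $x\ne0$ and the
answer is positive.
\end{theorem}

\begin{proof}
Let $R$ be the localization of $\QQ[X]$ at the origin and $\fm$ its maximal
ideal, of height $M=mn$. We run the algorithm on $A=X$. While answering its
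tests we build a chain of primes $0=\fp_0\subset\fp_1\subset\cdots$ of $R$,
with $\fp_j$ of height $j$. Let $\gK_j$ be the fraction field of $R/\fp_j$,
and put
\[
R_j=\gK_0\times\dots\times\gK_{j-1}\times R/\fp_j,\qquad
R_j'=\gK_0\times\dots\times\gK_j\times R/\fm .
\]
There are natural injections $R_j\to R_{j+1}$ and $R_j\to R_j'$. However the
chain is completed, $R_M$ is a finite product of finitely generated fields,
and so is strongly discrete. For $j<M$ the ring $R_j'$ is a quotient of $R_M$,
compatibly with the maps from $R_j$.

At stage $j<M$, all the elements computed so far lie in $R_j$. We answer a
test $x\in\gen{x_1,\dots,x_N}$ as follows.
\begin{enumerate}
\item If membership fails in $R_j'$, we answer no.
\item If it holds in $R_j$, we return coefficients in $R_j$.
\item Otherwise it holds in $R_j'$ but fails in $R/\fp_j$. Then the image of
$x$ in $R/\fp_j$ is nonzero, and no $x_i$ is a unit there. Since membership
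holds in $R/\fm$, the image of $x$ lies in $\fm/\fp_j$. Choose
$\fp_{j+1}/\fp_j$ to be a minimal prime over it. By Krull's principal ideal
theorem, and since $R$ is a catenary local domain, $\fp_{j+1}$ has height
$j+1$. Membership holds in $R_{j+1}$. We return coefficients in that ring and
pass to stage $j+1$.
\end{enumerate}
All these answers are valid in $R_M$, and a repeated test can be given the
same answer again. If the third case occurs $M$ times, we are done.

Otherwise the run stays at some stage $j<M$. Complete the chain arbitrarily.
Every matrix over $R_M$ is locally simple, so the algorithm returns $B$, with
entries in $R_j$, such that $XBX=X$. Reading this equality in $R/\fp_j$ gives
$\fm=\fm^2+\fp_j$. By Nakayama's lemma $\fp_j=\fm$, which contradicts $j<M$.
\end{proof}

The number of tests in Theorem~\ref{thMain} is thus optimal up to logarithmic
factors. We make no such claim for their total cost.

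\subsection{Origins of the method}\label{secSources}

The overall plan comes from \cite{DGLQ}, which extends Mulmuley's rank
algorithm \cite{Mul} to rings: replace the minors by the coefficients of a
polynomial in $t$, express $1$ in terms of these coefficients, and obtain the
generalized inverse from a Cramer identity. The interpretation of that
identity as a gradient is also there.

In place of the Gram polynomials of \cite{DGLQ} we use the matrix $V$. It is
the rank condenser of Forbes and Shpilka \cite{FS}, also known as the folded
Wronskian; see \cite{FG}. Rank condensers were introduced by Gabizon and Raz
\cite{GR}, and Andrews and Forbes \cite{AF} used them to write small systems
of equations for rank. What matters here is that condensing on both sides
yields a twisted Toeplitz matrix, and that the added diagonal block lets one
determinant test any threshold. The choice of a small prime $r$ in
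Lemma~\ref{lemOrder} is an argument familiar from \cite{AKS}.

Removing divisions by a deformation is due to Strassen \cite{Str}, and was
combined with block Krylov methods by Kaltofen and Villard \cite{KV}. Three
ideas in Section~3 are Villard's \cite{Vil}: starting the deformation at a
cyclic permutation, letting the precision in the deformation variable grow as
the blocks shrink, and solving the linear system of each level by lifting from
a constant inverse. His algorithm multiplies matrices at every level. Ours
solves only two systems per level, because two solutions determine all the
others (Lemma~\ref{lemApply}). This requires blocks of consecutive indices
where he uses equally spaced ones, and that is what leads to the Fibonacci
rotation.

For a square matrix of order $n$, the polynomial $\Delta(z,t)$ computed at the
last level has on the order of $n^3$ coefficients, although only the
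$\cO(n^2)$ of highest degree in $z$ are used. Fast matrix multiplication alone
therefore cannot take this algorithm below the exponent $3$. Whether
$\sO(p^{\omega-1}q)$ arithmetic operations suffice in all ranks remains open.

\tableofcontents

\end{document}
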